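\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{P}}
\DeclareMathOperator{\nof}{nof}
\DeclareMathOperator{\nih}{nih}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\newcommand{\srank}{\operatorname{rk}_{\pm}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\UPP}{\mathsf{UPP}}
\newcommand{\parP}{{\oplus}\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\am}{\text{\it AM}}
\newcommand{\zoo}{\{0,1\}}
\newcommand{\zoon}{\{0,1\}^n}
\newcommand{\moo}{\{-1,+1\}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newenvironment{restatetheorem}[1]{\begin{trivlist}\item[\hskip
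\labelsep{\bf Theorem~\ref{#1}} (Restated).]\it}{\end{trivlist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title{A Separation of the Polynomial Hierarchy\\ in Multiparty
Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the polynomial hierarchy of number-on-forehead communication
is infinite, and that $\coNP\nsubseteq\AM$, whenever the number of players
is $k=\log^{\omega(1)}n$. For every $d$ and polynomially many players, we
obtain a function $F:(\zoon)^k\to\moo$ with $\Sigma_d$ complexity
$O(\log n)$ and $\Pi_d$ complexity $\Omega(n)$, even on average. To our
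knowledge, no level above the first had been separated for any number of
players. We also show that $\PH\nsubseteq\UPP$ for every $k\geq3$. The
separating functions are nonexplicit.
\end{abstract}

\section{Introduction}

In the number-on-forehead model of Chandra, Furst, and Lipton~\cite{CFL},
$k$ players evaluate a function $F:(\zoon)^k\to\moo$ on an input
$(x_1,\dots,x_k)$, of which player~$i$ is shown everything but $x_i$. They
pay for each bit they broadcast, and $n+1$ bits always suffice. Following
Babai, Frankl, and Simon~\cite{BFS}, one regards cost $\log^{O(1)}n$ as
efficient and obtains communication analogues of the usual complexity
classes. Among them are the levels $\Sigma^{cc}_{d,k}$ and $\Pi^{cc}_{d,k}$
of the polynomial hierarchy $\PH^{cc}_k$. Whether these levels are distinct
is one of the oldest structural questions about communication.

\subsection{Previous Work and Our Results}

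The first level of the hierarchy is understood. Gavinsky and
Sherstov~\cite{GS} separated $\NP^{cc}_k$ from $\coNP^{cc}_k$ by an explicit
function for $k\leq(1-\epsilon)\log n$, and proved the stronger statement
$\coNP^{cc}_k\nsubseteq\MA^{cc}_k$. Beame, David, Pitassi, and
Woelfel~\cite{BDPW} separated $\NP^{cc}_k$ from $\coNP^{cc}_k$ nonexplicitly
for $k\leq2^{(1-\epsilon)n}$. Later work strengthened the bounds for set
disjointness~\cite{She14}, separated $\PP^{cc}_k$ from the unbounded-error
class $\UPP^{cc}_k$~\cite{CM,She18}, and gave explicit three-player
separations involving randomized and quantum protocols~\cite{KLM,WWY}.

The next step after $\MA$ is the Arthur-Merlin class $\AM$, and beyond it
lies the second level of the hierarchy. Both are well-known obstacles
already for two players~\cite{GPW16,GPW18}. To our knowledge, there was no
$k$ for which any of the statements
\[
\coNP^{cc}_k\nsubseteq\AM^{cc}_k,\qquad
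\Sigma^{cc}_{2,k}\neq\Pi^{cc}_{2,k},\qquad
\PH^{cc}_k\neq\PSPACE^{cc}_k
\]
had been proved. We prove all three, and separate every level of the
hierarchy, as soon as $k$ is superpolylogarithmic. Write $\Sigma_d(F)$,
$\Pi_d(F)$, $\am(F)$, and $U(F)$ for the $\Sigma_d$, $\Pi_d$,
Arthur-Merlin, and unbounded-error complexity of $F$.

\newcommand{\mainthe}{For every $d\geq1$ there is a constant $\delta>0$ with
the following property. Let $k=k(n)$ tend to infinity. Then for all large
$n$ there is a function $F:(\zoon)^k\to\moo$ with
\[
\Sigma_d(F)=O(\log n)
\]
such that every $\Pi_d$ protocol of cost at most
\[
\min\{k^\delta,\;n/8\}
\]
agrees with $F$ on at most a $\frac12+o(1)$ fraction of the inputs. In
particular, if $k=\log^{\omega(1)}n$, then
$\Sigma^{cc}_{d,k}\neq\Pi^{cc}_{d,k}$ and
$\Sigma^{cc}_{d,k}\subsetneq\Sigma^{cc}_{d+1,k}$ for every $d$.}

\begin{theorem}[Main Result]\label{thm:main}
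\mainthe
\end{theorem}

For $k\geq n^{1/\delta}$, the lower bound is within a constant factor of the
largest complexity that any function can have. Since it holds on average, it
also applies to $\Pi_d$ protocols that are chosen at random. The case $d=1$
therefore gives $\coNP^{cc}_k\nsubseteq\AM^{cc}_k$, and here we obtain a
sharper bound.

\begin{theorem}\label{thm:am}
For all $n,k\geq2$ there is a function $F:(\zoon)^k\to\moo$ with
co-nondeterministic complexity $O(\log\min\{k,n\})$ and
$\am(F)=\Omega(\min\{k,n\})$.
\end{theorem}

The method also applies to few players. For every fixed $k$ and a general
family of classes, we show that the inclusions in the number-on-forehead
model are exactly those in the \emph{number-in-hand} model, where the
players' inputs do not overlap (Theorem~\ref{thm:transfer}). With an
additional argument, we handle unbounded error.

\begin{theorem}\label{thm:upp}
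For every $k=k(n)\geq2$, there is a function in $\Pi^{cc}_{2,k}$ with
$U(F)=\Omega(n^{1/3})$ and a function in $\parP^{cc}_k$ with
$U(F)=\Omega(n)$. In particular, $\PH^{cc}_k\nsubseteq\UPP^{cc}_k$.
\end{theorem}

For $k=2$, Theorem~\ref{thm:upp} is due to Razborov and Sherstov~\cite{RS}
and Forster~\cite{For}, whose results we use.

Our results have two limitations. First, the functions are built from random
tables, so we give no explicit lower bound for more than $\log n$ players.
Second, the hierarchy question stays open for $k=\log^{O(1)}n$, including
the original case $k=2$. We show at the end of the paper that a separation
in that range would imply a circuit lower bound which, as far as we know, is
itself open.

\subsection{Previous Techniques}

Most multiparty lower bounds, including that of~\cite{GS}, come from the
discrepancy estimate of Babai, Nisan, and Szegedy~\cite{BNS}. This estimate
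deteriorates exponentially with $k$. It reaches Merlin-Arthur protocols
because their error can be driven low enough to allow a sum over all of
Merlin's messages~\cite{Kla}. That step is unavailable when Merlin sees the
coins first.

Counting arguments tolerate many players, but they do not directly compare
one class with another. A function with an efficient $\Sigma_d$ protocol has
a shorter description than a $\Pi_d$ protocol of slightly higher cost, so
there are more than enough protocols to go around. The authors
of~\cite{BDPW} overcome this for nondeterminism by means of a normal form
for protocols that compute a special kind of function.

A third approach is to lift lower bounds from a simpler model. Yang and
Zhang~\cite{YZ} and Wang~\cite{Wan} do so for deterministic and randomized
one-way protocols, using explicit gadgets.

\subsection{Our Approach}

We give player $i$ a random table $g_i$, indexed by that player's view
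$x_{-i}$, and study functions of the form
\[
F(x)=G(g_1(x_{-1}),\dots,g_k(x_{-k})).
\]
Player $i$ knows the $i$th argument of $G$, so any number-in-hand protocol
for $G$ computes $F$. We prove a converse that does not depend on the type
of protocol. Suppose that the players send simultaneous messages, of total
length as large as $2^{n/7}$, to a fixed referee. Then, for almost all
tables, the same referee can do nearly as well on $G$ with messages from
players who know only their own arguments. The messages are long enough to
contain a player's entire strategy, under all choices of the quantified
strings. The referee can therefore be the formula that evaluates a $\Pi_d$
protocol.

In the proof, we pick a few random values for each forehead and reveal all
messages and table entries in which one of these values occurs. The true
value $x_i$ looks like one more sample. By the chain rule, it carries little
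further information about the message of player $i$, and so the $k$ messages
become nearly independent. At the same time, we have revealed only a tiny
fraction of the information in the tables, so the arguments of $G$ stay
nearly uniform. These two properties describe a number-in-hand strategy.

The conditioning is modeled on the proof of the Aldous-Hoover theorem for
exchangeable arrays~\cite{Ald,Hoo}. The device of revealing a random number
of samples is the pinning argument of Montanari~\cite{Mon} and of
Raghavendra and Tan~\cite{RT}. Varying one forehead while its owner's
message stays fixed is also familiar from one-way lower bounds~\cite{VW}.

When each argument of $G$ is a single bit, a number-in-hand $\Pi_d$ protocol
is an ordinary constant-depth circuit. The main result then follows from the
depth hierarchy theorem of Rossman, Servedio, and Tan~\cite{RST}.

\subsection{Organization}

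Section~\ref{sec:prelim} fixes notation and defines the models.
Section~\ref{sec:circuits} relates protocols to formulas and states the
circuit lower bounds that we need. The reduction to number-in-hand
communication is proved in Section~\ref{sec:method}, and
Theorems~\ref{thm:main} and~\ref{thm:am} are derived from it in
Section~\ref{sec:main}. Section~\ref{sec:few} treats few players and
unbounded error.

\section{Preliminaries}\label{sec:prelim}

The output $-1$ means ``true'' and $+1$ means ``false.'' A partial Boolean
function takes the value $0$ where it is undefined. Logarithms are binary,
and an expectation over a finite set is uniform unless stated otherwise.
Throughout,
\[
X=\zoon,\qquad N=2^n,\qquad k\geq2.
\]
For $x\in X^k$, the tuple $x_{-i}$ is $x$ without its $i$th component, and
$x_{-ij}$ is $x$ without its $i$th and $j$th components. A \emph{cylinder
function} is a map $X^k\to\moo$ that depends only on $x_{-i}$, for some $i$.

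Let $W=W_1\times\cdots\times W_k$ be a product of nonempty finite sets, some
of which may be singletons. A \emph{one-player function} is a map $W\to\moo$
that depends on at most one component. A \emph{system of tables} is a tuple
$g=(g_1,\dots,g_k)$ of maps $g_i:X^{k-1}\to W_i$. For $G:W\to[-1,1]$, put
\[
G^g(x)=G(g_1(x_{-1}),\dots,g_k(x_{-k})).
\]

We write $\Ent$, $\Inf$, and $\mathbf D$ for entropy, mutual information,
and relative entropy. We use the chain rule, the subadditivity of entropy,
and Pinsker's inequality in the form
$\|P-Q\|_1\leq\sqrt{2\mathbf D(P\,\|\,Q)}$. In Section~\ref{sec:few} we
also need a standard consequence of Warren's theorem.

\begin{fact}[\cite{War,GJ}]\label{fact:warren}
Let $q_1,\dots,q_L$ be real polynomials of degree at most $D$ in $\ell$
variables, where $L\geq\ell\geq1$. As $\theta$ ranges over $\mathbb R^\ell$,
the vector $(\sgn q_1(\theta),\dots,\sgn q_L(\theta))\in\{-1,0,+1\}^L$ takes
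at most $(8\mathrm eDL/\ell)^\ell$ values.
\end{fact}

\subsection{Communication Complexity}

A deterministic protocol is a binary tree with outputs at the leaves. Each
internal node belongs to a player, who selects a child as a function of that
player's view. The cost is the depth. The view of player $i$ is $x_{-i}$ in
the number-on-forehead model, which is our default. In the number-in-hand
model, the input is $w\in W$ and the view is $w_i$.

A \emph{$\Sigma_d$ protocol} of cost $c_1+c_2$ is a family of deterministic
protocols $\mathcal P_z$ of cost at most $c_2$, indexed by tuples
$z=(z_1,\dots,z_d)$ of strings whose lengths are fixed and sum to $c_1$. It
accepts $x$ if
\[
\exists z_1\,\forall z_2\,\exists z_3\cdots\quad \mathcal P_z(x)=-1.
\]
A \emph{$\Pi_d$ protocol} starts with $\forall$ instead. Thus $\Sigma_1$ and
$\Pi_1$ protocols are the nondeterministic and co-nondeterministic ones. An
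\emph{Arthur-Merlin protocol} of cost $c$ for $F$ is a distribution on
$\Sigma_1$ protocols of cost at most $c$ that is correct on each input with
probability at least $2/3$. The random bits are free.

Restricting the cost to $\log^{O(1)}n$ defines the classes
$\Sigma^{cc}_{d,k}$, $\Pi^{cc}_{d,k}$, and $\AM^{cc}_k$, and we put
$\PH^{cc}_k=\bigcup_d\Sigma^{cc}_{d,k}$. Allowing any number of alternations
gives $\PSPACE^{cc}_k$. Accepting when $\mathcal P_z(x)=-1$ for an odd
number of $z$, or for more than half of all $z$, gives $\parP^{cc}_k$ and
$\PP^{cc}_k$, respectively.

Finally, in an \emph{unbounded-error protocol}, the owner of a node selects
a child with a probability that depends on the owner's view. There are no
public coins, and the output must be correct with probability greater than
$1/2$ on every input. The least cost is $U(F)$, and the corresponding class
is $\UPP^{cc}_k$.

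\section{Alternation and Constant-Depth Circuits}\label{sec:circuits}

It is useful to separate the logic of a protocol from the functions that the
players evaluate. A \emph{rule} is a map $\rho:\moo^m\to\{-1,0,+1\}$. It
\emph{computes $F$ on foreheads} if there are cylinder functions
$b_1,\dots,b_m$ with $F(x)=\rho(b_1(x),\dots,b_m(x))$ whenever $F(x)\neq0$.
It \emph{computes $G$ in hand} if the same holds for $G$ with one-player
functions.

A \emph{formula rule} is a tree of {\sc and} and {\sc or} gates with a
distinct variable at each leaf. Its size is the number of nodes. There are
at most $4^j$ ordered trees with $j$ nodes, and hence at most $16^m$ formula
rules of size at most $m$. The following translation goes back
to~\cite{FSS,BFS}.

\begin{proposition}\label{prop:formula}
Fix $d$. A function with a $\Pi_d$ protocol of cost $c\geq1$ is computed on
foreheads by a formula rule of size $O(c2^c)$ that has $d+1$ alternating
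layers, an {\sc and} gate on top, and at most $2^c$ gates in the bottom
layer. The same holds for $\Sigma_d$ with an {\sc or} gate on top.
\end{proposition}

\begin{proof}
Use one layer for each quantifier. The event that $\mathcal P_z$ reaches a
given leaf is a conjunction of at most $c$ cylinder functions, among which
we count the constants. Thus $\mathcal P_z$ is an {\sc or} of {\sc and}s,
taken over its accepting leaves, and also an {\sc and} of {\sc or}s, taken
over its rejecting leaves. Choose the form whose top gate merges with the
layer of the last quantifier.
\end{proof}

We will use two lower bounds for circuits with unbounded fan-in {\sc and}
and {\sc or} gates, whose inputs are literals.

\begin{theorem}[{Rossman, Servedio, and Tan~\cite[Theorem~7]{RST}}]
\label{thm:rst}
Fix $d\geq1$. For every large $m$ there is a read-once formula $G$ on
$t=2^{\Theta(m)}$ variables, with $d+1$ alternating layers and bottom fan-in
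$m$, that has the following property. Every circuit of depth $d+1$ and size
at most $2^{t^{1/(6d)}}$ whose top gate is opposite to that of $G$ agrees
with $G$ on at most a $\frac12+t^{-\Omega(1)}$ fraction of $\zoo^t$.
\end{theorem}

\noindent
Negating $G$ if necessary, we may assume that its top gate is {\sc or}.

\begin{theorem}[H{\aa}stad~\cite{Has}]\label{thm:hastad}
Fix $d\geq1$. Circuits of depth $d+1$ for the parity or the majority of $t$
bits have size $2^{\Omega(t^{1/d})}$.
\end{theorem}

\section{A Reduction to Number-in-Hand Communication}\label{sec:method}

Let $S_1,\dots,S_k$ be nonempty finite sets of messages. A \emph{referee} is
a function $\phi:X^k\times S_1\times\cdots\times S_k\to[-1,1]$. For
$F:X^k\to[-1,1]$ and $G:W\to[-1,1]$, define
\begin{align*}
\nof(F,\phi)&=\max_{s_i:X^{k-1}\to S_i}\;
\Exp_{x\in X^k}\bigl[F(x)\,\phi(x,s_1(x_{-1}),\dots,s_k(x_{-k}))\bigr],\\
\nih(G,\phi)&=\max_{x\in X^k}\;\max_{\sigma_i:W_i\to S_i}\;
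\Exp_{w\in W}\bigl[G(w)\,\phi(x,\sigma_1(w_1),\dots,\sigma_k(w_k))\bigr].
\end{align*}
These are the best correlations that the referee can achieve in the two
models. Letting the referee see $x$ will matter only for unbounded error. In
the next theorem, the referee is fixed in advance, whereas the messages may
depend arbitrarily on all of the tables.

\begin{theorem}\label{thm:lift}
Fix $G:W\to[-1,1]$ and a referee $\phi$. Let $M\geq1$ be an upper bound on
$\sum_i\log|W_i\times S_i|$. Then for a uniformly random system of tables
$g$,
\[
\Prob_g\left[\nof(G^g,\phi)>\nih(G,\phi)
+3\left(\frac{M^3}{N}\right)^{1/4}\right]\leq2^{-N^{k-3/2}}.
\]
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the set of systems $g$ for which the event occurs, and
suppose that its density exceeds $2^{-N^{k-3/2}}$. From now on, $g$ is
uniformly distributed on $\mathcal B$, so that
\begin{equation}\label{eqn:entropy}
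\Ent(g)\geq N^{k-1}\left(\log|W|-\frac1{\sqrt N}\right).
\end{equation}
For each $g\in\mathcal B$, fix maps $s_1,\dots,s_k$ that attain
$\nof(G^g,\phi)$, and let $a_i=(g_i,s_i)$. Thus
$a_i:X^{k-1}\to W_i\times S_i$ is a random map determined by $g$. Put
$M_i=\log|W_i\times S_i|$ and $J=\{i:M_i>0\}$. Since $M_i\geq1$ on $J$, we
have $|J|\leq M$.

For $y\in X$, the \emph{slice} $T_i(y)$ consists of $y$ together with the
values
\[
a_j(z_{-j})\qquad\text{for all $j\neq i$ and all $z\in X^k$ with $z_i=y$.}
\]
A slice contains $N^{k-2}$ values of each $a_j$ with $j\neq i$.

Let $R=\lceil\sqrt{N/M}\,\rceil$. Choose an input $x\in X^k$ and, for each
$i\in J$, a number $r_i\in\{0,\dots,R-1\}$ and points
$y_{i,1},\dots,y_{i,R}\in X$. All these choices are uniform, and they are
independent of one another and of $g$. Define
\[
\Lambda_i=\bigl(r_i,T_i(y_{i,1}),\dots,T_i(y_{i,r_i})\bigr),\qquad
\Lambda=(\Lambda_i)_{i\in J}.
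\]
Finally, let
\[
w_i=g_i(x_{-i}),\qquad \xi_i=s_i(x_{-i}),\qquad A_i=(w_i,\xi_i),\qquad
A=(A_1,\dots,A_k).
\]
The next two claims say that, given $\Lambda$ and $x$, the pairs $A_i$ are
nearly independent and each $w_i$ is nearly uniform.

\begin{claim}\label{cla:independent}
$\displaystyle\sum_i\Ent(A_i\mid\Lambda,x)-\Ent(A\mid\Lambda,x)\leq\frac MR.$
\end{claim}

\begin{proof}
Fix $i\in J$. Write $T^l=T_i(y_{i,l})$ and
$Z=(x_{-i},(\Lambda_j)_{j\neq i})$. The pair $(A_i,Z)$ is a function of $g$,
of $x_{-i}$, and of the choices made for indices other than $i$. All of
these are jointly independent of $(r_i,x_i,y_{i,1},\dots,y_{i,R})$.
Consequently, conditioned on $r_i=l$, the tuple
$(A_i,Z,T^1,\dots,T^l,T_i(x_i))$ has the same distribution as
$(A_i,Z,T^1,\dots,T^l,T^{l+1})$. By the chain rule,
\begin{align*}
\Inf(A_i;T_i(x_i)\mid\Lambda,x_{-i})
&=\frac1R\sum_{l=0}^{R-1}\Inf(A_i;T^{l+1}\mid Z,T^1,\dots,T^l)\\
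&=\frac1R\,\Inf(A_i;T^1,\dots,T^R\mid Z)\;\leq\;\frac{M_i}R.
\end{align*}
Given $x_{-i}$, the slice $T_i(x_i)$ determines $x_i$ and every $A_j$ with
$j\neq i$. Therefore,
\[
\Inf(A_i;A_1,\dots,A_{i-1}\mid\Lambda,x)
\leq\Inf(A_i;x_i,A_1,\dots,A_{i-1}\mid\Lambda,x_{-i})\leq\frac{M_i}R.
\]
This also holds for $i\notin J$, where $A_i$ is constant. Summing over $i$
gives the claim.
\end{proof}

\begin{claim}\label{cla:uniform}
$\displaystyle\log|W|-\sum_i\Ent(w_i\mid\Lambda,x)
\leq\frac1{\sqrt N}+\frac{(R-1)M^2}N.$
\end{claim}

\begin{proof}
Let $Y$ be the part of $\Lambda$ that lists the numbers $r_i$ and the points
$y_{i,l}$ with $l\leq r_i$. It is independent of $g$. Since $\Lambda$
contains at most $|J|(R-1)$ slices,
\[
\Inf(g;\Lambda)=\Inf(g;\Lambda\mid Y)\leq\Ent(\Lambda\mid Y)
\leq(R-1)M^2N^{k-2}.
\]
Moreover, $x$ is independent of $(g,\Lambda)$, and so
\[
N^{k-1}\sum_i\Ent(w_i\mid\Lambda,x)
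=\sum_i\sum_{u\in X^{k-1}}\Ent(g_i(u)\mid\Lambda)
\geq\Ent(g\mid\Lambda)=\Ent(g)-\Inf(g;\Lambda).
\]
Now apply (\ref{eqn:entropy}).
\end{proof}

Let $P$ be the distribution of $(\Lambda,x,A)$. Define a second distribution
$Q$ as follows. Draw $(\Lambda,x)$ as in $P$. Then, independently for each
$i$, draw $w_i\in W_i$ uniformly and draw $\xi_i$ from
$P(\xi_i\mid w_i,\Lambda,x)$, using an arbitrary value if the condition has
probability zero. We have
\[
\mathbf D(P\,\|\,Q)
=\Exp_P\log\frac{P(A\mid\Lambda,x)}{\prod_iP(A_i\mid\Lambda,x)}
+\sum_i\Exp_P\log\bigl(|W_i|\,P(w_i\mid\Lambda,x)\bigr).
\]
The two terms are the left-hand sides of Claims~\ref{cla:independent}
and~\ref{cla:uniform}. By the choice of $R$, their sum is at most
$3\sqrt{M^3/N}$. Pinsker's inequality gives
\begin{equation}\label{eqn:close}
\|P-Q\|_1\leq3(M^3/N)^{1/4}.
\end{equation}

Consider the expectation of $G(w)\,\phi(x,\xi_1,\dots,\xi_k)$, a quantity in
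$[-1,1]$. Under $P$, it is the average of $\nof(G^g,\phi)$ over
$\mathcal B$, which exceeds $\nih(G,\phi)+3(M^3/N)^{1/4}$. Under $Q$,
condition on $(\Lambda,x)$. Then $w$ is uniform, and we can write
$\xi_i=\sigma_i(w_i)$ for random maps $\sigma_i$ that are drawn
independently of $w$. The expectation under $Q$ is therefore at most
$\nih(G,\phi)$. This contradicts (\ref{eqn:close}).
\end{proof}

The failure probability is small enough for a union bound over many
referees. For a rule $\rho$, let $\nof(F,\rho)$ be the maximum of
$\Exp[F\cdot\rho(b_1,\dots,b_m)]$ over cylinder functions $b_j$. Define
$\nih(G,\rho)$ in the same way with one-player functions.

\begin{corollary}\label{cor:rules}
Let $n$ exceed an absolute constant, and let $k\geq2$ be arbitrary. Let
$G:W\to[-1,1]$, where $\log|W|\leq N^{1/7}$. Let $\mathcal R$ be a set of at
most $2^{N^{1/3}}$ rules, each on at most $N^{1/7}$ variables. Then there is
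a system of tables $g$ such that
\begin{align}
\nof(G^g,\rho)&\leq\nih(G,\rho)+N^{-1/8}
&&\text{for all $\rho\in\mathcal R$,}\label{eqn:rules}\\
\Exp_x|G^g(x)|&\geq\Exp_w|G(w)|-N^{-1/8}.\label{eqn:mass}
\end{align}
If in addition $G$ is a partial Boolean function and $|W|\leq N^{1/9}$, then
every rule in $\mathcal R$ that computes $G^g$ on foreheads computes $G$ in
hand.
\end{corollary}

\begin{proof}
Assigning each variable of a rule to a player turns the rule into a referee,
where the message of a player lists the values of that player's variables.
Apply Theorem~\ref{thm:lift} with $M=2N^{1/7}$ to $G$ and each referee so
obtained. Apply it also to $-|G|$ and the constant referee $1$. The error
term is $O(N^{-1/7})\leq N^{-1/8}$. The total failure probability is at most
\[
\bigl(2^{N^{1/3}}k^{N^{1/7}}+1\bigr)\,2^{-N^{k-3/2}},
\]
which tends to zero uniformly in $k$ because $N^{k-3/2}\geq\sqrt N\log k$.
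This proves (\ref{eqn:rules}) and (\ref{eqn:mass}).

For the last assertion, if $\rho$ computes $G^g$ on foreheads, then
$\nof(G^g,\rho)=\Exp|G^g|$. Hence
$\nih(G,\rho)\geq\Exp|G|-2N^{-1/8}>\Exp|G|-1/|W|$. A single mistake on the
domain of $G$ would cost at least $1/|W|$, so the optimal one-player
functions make none.
\end{proof}

For large $n$, the set of all formula rules of size at most $N^{1/7}$ is an
admissible choice of $\mathcal R$. We denote it by $\mathcal F$. By
Proposition~\ref{prop:formula}, for fixed $d$ and large $n$, it covers all
$\Sigma_d$ and $\Pi_d$ protocols of cost at most $n/8$.

\section{Main Result}\label{sec:main}

In this section, $G$ is a function of at most $k$ bits, one per player. That
is, $W_i=\zoo$ for an initial segment of the players and $W_i$ is a
singleton for the rest. A one-player function is then a literal or a
constant. We begin with Arthur-Merlin protocols, where the circuit lower
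bound is elementary. It is a variant of the classical oracle argument
against interactive proofs for $\coNP$~\cite{FS}.

\begin{proof}[Proof of Theorem~\ref{thm:am}]
Let $t=\lfloor\min\{k/2,n/20\}\rfloor$. We may assume that $t$ exceeds a
large constant, since otherwise any nonconstant cylinder function will do.
Arrange $2t$ bits in $t$ pairs, and let $H:\zoo^{2t}\to\moo$ be true when
every pair contains a $1$. For any $g$, the function $F=H^g$ has
co-nondeterministic complexity $\log t+O(1)$: guess a pair, and let its two
owners announce their bits.

Let $u$ be a uniformly random string with exactly one $1$ in each pair. Let
$v$ be obtained from $u$ by setting a uniformly random pair to $00$. We
claim that every DNF $C$ with at most $2^c$ terms satisfies
\begin{equation}\label{eqn:gap}
\gamma(C):=\Prob[C\text{ accepts }u]-\Prob[C\text{ accepts }v]
\leq\frac18+\frac{c+3}t.
\end{equation}
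Indeed, a term that mentions more than $c+3$ pairs accepts $u$ with
probability at most $2^{-c-3}$, so all such terms together account for at
most $1/8$. If some other term accepts $u$, then the first such term also
accepts $v$, except with probability at most $(c+3)/t$.

Put $G(w)=\Prob[v=w]-\Prob[u=w]$. Then $G=|G|H$ and
$\Exp|G|=2\cdot4^{-t}$. Viewing $C$ as a function into $\moo$, we also have
$\Exp[GC]=2\cdot4^{-t}\gamma(C)$. Take $g$ from Corollary~\ref{cor:rules},
applied to $G$ and $\mathcal F$.

Suppose that $F=H^g$ has an Arthur-Merlin protocol of cost $c\leq n/8$. Its
expected output $p(x)$ satisfies $F(x)p(x)\geq1/3$ for all $x$. By
(\ref{eqn:mass}),
\[
\Exp_x[G^g(x)p(x)]\geq\tfrac13\Exp_x|G^g(x)|
\geq\tfrac23\,4^{-t}-N^{-1/8}.
\]
Some $\Sigma_1$ protocol in its support does at least as well. By
Proposition~\ref{prop:formula} and (\ref{eqn:rules}), there is a DNF $C$
with at most $2^c$ terms such that
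$\Exp[GC]\geq\frac23\,4^{-t}-2N^{-1/8}$. Since $4^t\leq N^{1/10}$, we get
$\gamma(C)\geq\frac13-N^{-1/40}\geq\frac14$. Now (\ref{eqn:gap}) gives
$c\geq t/8-3$.
\end{proof}

The same plan, with Theorem~\ref{thm:rst} in place of (\ref{eqn:gap}),
separates all the levels.

\begin{restatetheorem}{thm:main}
\mainthe
\end{restatetheorem}

\begin{proof}
There is a constant $\beta=\beta(d)>0$ such that, for every large $T$,
Theorem~\ref{thm:rst} supplies a formula $G$ on $t$ variables with
$T^\beta\leq t\leq T$. Put $\delta=\beta/(7d)$ and
$T=\min\{k,n^{1/\delta}\}$. Take the corresponding $G$, with an {\sc or}
gate on top. Since $t\leq k$ and $t\leq N^{1/7}$,
Corollary~\ref{cor:rules} applies to $G$ and $\mathcal F$. Let $g$ be the
resulting system of tables, and let $F=G^g$.

For the upper bound, use the $d$ quantifiers to descend from the root of $G$
to a gate in the bottom layer. This takes $O(\log t)$ bits. The gate has
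$O(\log t)$ inputs, and each is announced by the player who owns it. Thus
$\Sigma_d(F)=O(\log t)=O(\log n)$.

For the lower bound, consider a $\Pi_d$ protocol of cost
$c\leq\min\{k^\delta,n/8\}$, and note that
$c\leq T^\delta\leq t^{1/(7d)}$. Proposition~\ref{prop:formula} gives a
formula rule $\rho$ with $d+1$ layers and an {\sc and} gate on top, of size
\[
O(c2^c)\leq\min\bigl\{N^{1/7},\;2^{t^{1/(6d)}}\bigr\}.
\]
Substituting one-player functions into $\rho$ and eliminating constants
yields a circuit of the kind covered by Theorem~\ref{thm:rst}. Therefore
$\nih(G,\rho)\leq t^{-\Omega(1)}$, and (\ref{eqn:rules}) gives
\[
\nof(F,\rho)\leq t^{-\Omega(1)}+N^{-1/8}=o(1).
\]
So the protocol agrees with $F$ on at most a $\frac12+o(1)$ fraction of the
inputs.

If $k=\log^{\omega(1)}n$, then $\min\{k^\delta,n/8\}=\log^{\omega(1)}n$.
Hence $F$ lies in $\Sigma^{cc}_{d,k}\setminus\Pi^{cc}_{d,k}$, and $-F$ lies
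in $\Sigma^{cc}_{d+1,k}\setminus\Sigma^{cc}_{d,k}$.
\end{proof}

The counting classes escape the entire hierarchy.

\begin{theorem}\label{thm:pspace}
If $k=\log^{\omega(1)}n$, then none of $\parP^{cc}_k$, $\PP^{cc}_k$, and
$\PSPACE^{cc}_k$ is contained in $\PH^{cc}_k$.
\end{theorem}

\begin{proof}
Let $t$ be the largest power of two with $t\leq\min\{k,n/9\}$. Let $G$ be
the parity or the majority of $t$ bits, and take $g$ from
Corollary~\ref{cor:rules}, applied to $G$ and $\mathcal F$. If
$\mathcal P_z$ simply announces the bit of player $z$, we obtain a $\parP$
or $\PP$ protocol for $G^g$ of cost $\log t+1$. Parity also has a formula of
fan-in two and depth $O(\log t)$, which puts $G^g$ in $\PSPACE^{cc}_k$.

By Proposition~\ref{prop:formula} and the last part of
Corollary~\ref{cor:rules}, a $\Sigma_d$ protocol for $G^g$ of cost
$c\leq n/8$ gives a circuit for $G$ of depth $d+1$ and size $O(c2^c)$.
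Theorem~\ref{thm:hastad} now forces $c=\Omega(t^{1/d})$.
\end{proof}

\begin{remark*}
Alternating classes are sometimes defined by placing $d$ layers of gates
above arbitrary cylinder intersections or their complements. This lets all
$k$ players take part in the final test at no cost. Our proofs never use a
bound on the bottom fan-in, so the lower bounds of this section hold under
that definition as well, for $k\leq2^{n/100}$. The formula rule then has
size $O(k2^c)\leq N^{1/7}$. After substitution and removal of repeated
literals, it has size $O(t2^c)$.
\end{remark*}

\section{On Few Players and Unbounded Error}\label{sec:few}

Nothing in Section~\ref{sec:method} requires $k$ to be large. To state what
it gives for fixed $k$, define a \emph{model} to be a sequence
$\mathcal M_1\subseteq\mathcal M_2\subseteq\cdots$ of nonempty sets of
rules, where $\mathcal M_c$ has at most $2^{2^{O(c)}}$ members, each on
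$2^{O(c)}$ variables. The cost of a partial function, on foreheads or in
hand, is the least $c$ such that a rule in $\mathcal M_c$ computes it. The
\emph{class} of the model consists of the partial functions whose cost is
polylogarithmic in the input length.

This covers the promise versions of $\mathsf P$, $\Sigma_d$, $\Pi_d$,
$\mathsf P^{\NP}$, $\parP$, $\PP$, and $\PSPACE$, with one variable for each
node of each protocol tree. It also covers $\mathsf{BPP}$, $\MA$, and $\AM$.
For these, one charges for the random bits, which for fixed $k$ does not
change the class~\cite{New}, and the rule outputs $0$ when neither answer is
justified.

\begin{theorem}\label{thm:transfer}
Fix $k\geq2$ and models $\mathcal M,\mathcal M'$. The class of $\mathcal M$
is contained in that of $\mathcal M'$ for $k$ number-on-forehead players if
and only if this is so for $k$ number-in-hand players.
\end{theorem}

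\begin{proof}
Suppose that functions $G_m$, with $m$ bits per player, violate the
inclusion in hand. Given $n$, let $m=\lfloor n/(9k)\rfloor$. Apply
Corollary~\ref{cor:rules} to $G_m$ and
$\mathcal M'_{\lfloor\epsilon n\rfloor}$, for a small constant $\epsilon>0$.
The $\mathcal M$-cost of $G_m^g$ is at most that of $G_m$. Its
$\mathcal M'$-cost is at least the smaller of $\epsilon n$ and the
$\mathcal M'$-cost of $G_m$. So the inclusion fails on foreheads.

Conversely, suppose that the inclusion holds in hand. Let $F_n$ be computed
on foreheads by $\rho_n\in\mathcal M_{c(n)}$, where $c(n)=\log^{O(1)}n$.
Assign each variable of $\rho_n$ to a player who can evaluate the cylinder
function substituted for it. This makes $\rho_n$ a partial number-in-hand
problem. Pad it to $m(n)$ bits per player, where $m$ is strictly increasing
and $n\leq m(n)\leq2^{\log^{O(1)}n}$, and use the nowhere defined function
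at all other lengths. The resulting family is in the class of $\mathcal M$,
so its $\mathcal M'$-cost is $\log^{O(1)}m(n)=\log^{O(1)}n$. A function of
one player's variables becomes a cylinder function of $x$, and so $F_n$ has
polylogarithmic $\mathcal M'$-cost.
\end{proof}

Unbounded error does not fit this framework, because the players' strategies
are real numbers of unlimited precision. We will replace them by short
messages, using sample compression for halfspaces~\cite{LW}. The remaining
real parameters are absorbed into the referee and counted by sign patterns,
in the manner of~\cite{AFR}. Let $\srank(G)$ denote the least rank of a real
matrix with sign pattern $G$.

\begin{theorem}\label{thm:signrank}
Let $n$ exceed an absolute constant, and let $k\geq2$ be arbitrary. Let
$G:W_1\times W_2\to\moo$, where $|W_1\times W_2|\leq N^{1/8}$ and the other
sets $W_i$ are singletons. Then there is a system of tables $g$ with
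\[
U(G^g)\geq\min\{\log\srank(G),\;n/25\}-1.
\]
\end{theorem}

\begin{proof}
We first define a family of referees that does not depend on $g$. Put
$r=\lceil N^{1/4}\rceil$. Fix an integer $K\leq N^{1/25}$ and a set of
players $J\supseteq\{1,2\}$ with $|J|\leq K$. For $i\in J$, a message
$s_i\in S_i$ is a pair $(B,f)$ with $B\subseteq\{1,\dots,r\}$, $|B|\leq K$,
and $f\in\moo^B$. Thus $|S_i|\leq(2r+1)^K$. For $i\notin J$, the set $S_i$
is a singleton. Introduce real variables
\[
\theta_{i,l,j,\tau}(u)\qquad
(i,j\in J,\quad i\neq j,\quad 1\leq l\leq r,\quad 1\leq\tau\leq K,\quad
u\in X^{k-2}).
\]
Their number $\ell$ satisfies $N^{k-2}\leq\ell\leq K^3rN^{k-2}$. For
$i\in J$, $x\in X^k$, and $s_i=(B,f)$, let $V$ be the $|B|\times K$ matrix
with entries
$V_{l,\tau}=\prod_{j\in J\setminus\{i\}}\theta_{i,l,j,\tau}(x_{-ij})$. Put
\[
p_i(x,s_i)=V^{\mathsf T}\adj(VV^{\mathsf T})f,\qquad
q_{x,s}=\sum_{\tau=1}^K\;\prod_{i\in J}p_i(x,s_i)_\tau,
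\]
where $\adj$ is the adjugate, and $p_i(x,s_i)=0$ if $B$ is empty. Note that
$p_i(x,s_i)$ does not depend on $x_i$. Each assignment $\theta$ defines a
referee $\phi_\theta(x,s)=\sgn q_{x,s}(\theta)$.

The polynomials $q_{x,s}$ have degree at most $2K^3$, and their number lies
between $N^k\geq\ell$ and $N^k(2r+1)^{K^2}$. By Fact~\ref{fact:warren}, the
logarithm of the number of distinct referees is at most
\[
\ell\log\bigl(16\mathrm eK^3N^2(2r+1)^{K^2}\bigr)
=O(nK^5rN^{k-2})=O(nN^{k-31/20}).
\]
There are at most $N2^k$ choices of $K$ and $J$. The total number of
referees is therefore $2^{o(N^{k-3/2})}$, uniformly in $k$. Apply
Theorem~\ref{thm:lift} to each of them, with $M=O(nN^{2/25})$. We obtain a
system $g$ such that
\begin{equation}\label{eqn:upp-lift}
\nof(G^g,\phi_\theta)\leq\nih(G,\phi_\theta)+N^{-1/6}
\qquad\text{for all $K$, $J$, $\theta$.}
\end{equation}

Let $F=G^g$ and $K=2^{U(F)+1}$. If $K>N^{1/25}$, we are done. Otherwise, fix
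an optimal protocol, and let $J$ consist of players $1$ and $2$ and the
owners of its nodes. Then $|J|\leq K$. The probability of reaching a given
leaf is a product with one factor for each player in $J$. Summing over the
leaves to get the expected output, we obtain maps
$a_i:X^{k-1}\to\mathbb R^K$ such that
\begin{equation}\label{eqn:good}
F(x)\sum_{\tau=1}^K\;\prod_{i\in J}a_i(x_{-i})_\tau>0
\end{equation}
for all $x$.

\begin{claim}\label{cla:compress}
There is an assignment $\theta$ with $\nof(F,\phi_\theta)\geq1-2K^2/r$.
\end{claim}

\begin{proof}
We replace the maps $a_i$ one at a time. Call $x$ \emph{good} if
(\ref{eqn:good}) holds for the current maps. Consider the step for $i\in J$,
and fix $x_{-i}$. For $y\in X$, let $x^y$ be the input whose $i$th component
is $y$, and define $v(y)\in\mathbb R^K$ by
$v(y)_\tau=\prod_{j\in J\setminus\{i\}}a_j(x^y_{-j})_\tau$. Given a list
$y_1,\dots,y_r$, let $a^*$ be the unique vector of least Euclidean norm that
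satisfies
\[
F(x^{y_l})\,\langle a^*,v(y_l)\rangle\geq1
\qquad\text{for all $l$ such that $x^{y_l}$ is good.}
\]
The system is feasible, since a large multiple of $a_i(x_{-i})$ satisfies
it. By the optimality conditions, $a^*$ is a nonnegative combination of the
vectors $F(x^{y_l})v(y_l)$ whose constraints are tight. By Carath\'eodory's
theorem for cones, the combination can be taken over a set $B$ of indices
whose vectors are linearly independent. Thus $|B|\leq K$, and $a^*$ is
already optimal for the constraints in $B$ alone. Let $V$ have rows $v(y_l)$
and let $f$ have entries $F(x^{y_l})$, for $l\in B$. Since $Va^*=f$ and
$a^*$ lies in the row space of $V$,
\begin{equation}\label{eqn:basis}
V^{\mathsf T}\adj(VV^{\mathsf T})f=\det(VV^{\mathsf T})\,a^*,\qquad
\det(VV^{\mathsf T})>0.
\end{equation}
When $B$ is empty, $a^*=0$.

Now draw $y_1,\dots,y_r,y$ independently and uniformly, and carry out the
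same construction for all $r+1$ points. Deleting a point outside the set $B$
of this longer list does not change the optimum. Hence at most $K$ of the
$r+1$ points are good and yet violate their constraint at the optimum for
the other $r$. By symmetry,
\[
\Prob\bigl[\,x^y\text{ is good and }
F(x^y)\langle a^*,v(y)\rangle\leq0\,\bigr]\leq\frac K{r+1}.
\]
Averaging over $x_{-i}$, we can fix one list $y_1,\dots,y_r$ for which this
event holds for at most a $K/r$ fraction of the inputs $(x_{-i},y)$.

Set $\theta_{i,l,j,\tau}(x_{-ij})$ equal to the current value of
$a_j(x^{y_l}_{-j})_\tau$. This is well defined, because $x^{y_l}_{-j}$ is
determined by $x_{-ij}$ and $y_l$. Let $s_i(x_{-i})=(B,f)$, and replace
$a_i(x_{-i})$ by $p_i(x,s_i(x_{-i}))$. By (\ref{eqn:basis}), the new vector
is a positive multiple of $a^*$. So at most a $K/r$ fraction of the inputs
cease to be good.

The variables with first index $i$ are assigned only in step $i$, and $p_i$
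involves no others. After all $|J|\leq K$ steps, the sum in
(\ref{eqn:good}) therefore equals $q_{x,s}(\theta)$ with
$s=(s_i(x_{-i}))_i$. All but a $K^2/r$ fraction of the inputs are still
good.
\end{proof}

Since $2K^2/r\leq2N^{-17/100}\leq N^{-1/6}$, Claim~\ref{cla:compress} and
(\ref{eqn:upp-lift}) give
\[
\nih(G,\phi_\theta)\geq1-2N^{-1/6}>1-1/|W|.
\]
Hence there are $x$ and $\sigma_1,\dots,\sigma_k$ such that
\[
G(w_1,w_2)=\sgn\sum_{\tau=1}^K\;\prod_{i\in J}p_i(x,\sigma_i(w_i))_\tau
\qquad\text{for every $w\in W$.}
\]
The factors with $i\geq3$ are constants, so each summand is a matrix of rank
at most one. Thus $\srank(G)\leq K=2^{U(F)+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upp}]
The function $\bigwedge_{i=1}^m\bigvee_{j=1}^{m^2}(u_{ij}\wedge v_{ij})$ has
sign rank $2^{\Omega(m)}$ by~\cite{RS}, and it has a two-player $\Pi_2$
protocol of cost $O(\log m)$. The function
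$\bigoplus_{i=1}^m(u_i\wedge v_i)$ has sign rank at least $2^{m/2}$
by~\cite{For}, and it has a $\parP$ protocol of cost $O(\log m)$. Apply
Theorem~\ref{thm:signrank} with $m=\lfloor(n/16)^{1/3}\rfloor$ and
$m=\lfloor n/16\rfloor$, respectively. Players $1$ and $2$ can run the same
protocols for $G^g$.
\end{proof}

We close by explaining why Theorems~\ref{thm:main} and~\ref{thm:pspace}
would be hard to extend to separations for $k=\log^{O(1)}n$. Suppose that
every formula of size $m$ can be computed by a circuit of size
$2^{\log^{O(1)}m}$ and fixed depth, with arbitrary symmetric gates in the
bottom layer and {\sc and}/{\sc or} gates above. We know of no result that
rules this out. A function in $\PSPACE^{cc}_k$ is a formula of size
$2^{\log^{O(1)}n}$ in cylinder functions, so it would have such a circuit. A
symmetric gate on cylinder functions can be evaluated with $k\log^{O(1)}n$
bits, since each player need only report a count. For $k=\log^{O(1)}n$, it
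would follow that $\PSPACE^{cc}_k=\Sigma^{cc}_{d,k}$ for some fixed $d$.
Separating the hierarchy for polylogarithmically many players, even
nonexplicitly, therefore requires refuting this supposition.

\end{document}
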